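\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cone}[1]{\mathfrak{C}(#1)}

\title{Smallest fibres and twenty (explicit) questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ``20 questions'' game, Bob has to identify an element of $\{1,\ldots,n\}$, drawn from a known distribution, with as few Yes/No questions as possible on average. A set of questions is \emph{optimal} if it lets him match the Huffman code of every distribution. Dagan, Filmus, Gabizon and Moran found two kinds of optimal sets. The first kind is \emph{fibres}, families that meet every maximal antichain of the Boolean lattice. The second is random families, of size $1.25^{n+o(n)}$. This leaves two questions: \emph{How small can a fibre be? Can the random construction be matched explicitly?}

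Our first main result proves the 1987 conjecture of Lonc and Rival for all sufficiently large $n$. Every fibre has at least $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$ members, and the only fibres of this size consist of all sets comparable with one set of middle size. The previous lower bound was $\Omega(2^{n/3})$. We also show that every fibre of a finite distributive lattice $D$ has more than $\sqrt{2|D|}-\frac12$ members.

Our second main result is an explicit optimal set of $1.25^{n+o(n)}$ questions, with deterministic polynomial time algorithms for evaluating the questions and for constructing optimal strategies. For every $n$, the number of questions that these strategies use is the least possible up to a factor of $2^{o(n)}$.
\end{abstract}

\section{Introduction}

The ``20 questions'' game has two players. Alice draws an element $x$ of $[n]=\{1,\ldots,n\}$ from a distribution $\pi$ known to both, and Bob finds $x$ by asking questions of the form ``$x\in A$?''. He minimizes the expected number of questions by following a Huffman code for $\pi$~\cite{Huffman}. Dagan, Filmus, Gabizon and Moran~\cite{DFGM} asked how many different questions he needs in order to do this for all distributions. Call a family $\cQ\subseteq 2^{[n]}$ \emph{optimal} if every distribution has an optimal strategy that takes its questions from $\cQ$, and let $u(n)$ be the smallest size of an optimal family.

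Dagan et al.\ gave two constructions. The first comes from order theory. A \emph{fibre} is a family that meets every maximal antichain of $2^{[n]}$, and they showed that every fibre is optimal. The basic example is the \emph{cone} $\cone{S}$, which consists of the subsets and the supersets of $S$. When $|S|=\lfloor n/2\rfloor$ its size is
\[
 c(n):=2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1,
\]
and optimal strategies that use it can be computed quickly. The second construction is random. It has only $1.25^{n+o(n)}$ questions, which is best possible for infinitely many $n$, but it comes with no efficient algorithm.

One could hope to close the gap between the two by finding smaller fibres. We show that there are none, and we then close the gap by a different method.

\paragraph{Smallest fibres.}
Fibres were introduced in 1987 by Lonc and Rival~\cite{LR}, who conjectured that no fibre of the Boolean lattice is smaller than the smallest cone. Duffus, Sands and Winkler~\cite{DSW} proved the lower bound $\Omega(1.25^n)$. \L uczak (see~\cite{DS}) improved it to $\Omega(2^{n/3})$, which is about $1.26^n$, against the conjectured $1.414^n$. To our knowledge this has remained the best bound; see the account in~\cite{FM}. Our first main result proves the conjecture for large $n$, and identifies all the extremal families.

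\begin{theorem*}[restatement of Theorem~\ref{thm:exact}]
For all sufficiently large $n$, every fibre of $2^{[n]}$ has at least $c(n)$ members. Equality holds only for the cones $\cone{S}$ with $|S|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.
\end{theorem*}

The bound of~\cite{DSW} fixes a symmetric collection of maximal antichains, and counts how many of them a single set can meet. We instead build the antichain from the family that it has to avoid. This reveals a property that all fibres share with cones.

\begin{theorem*}[restatement of Theorem~\ref{thm:difference} and Corollary~\ref{cor:all-n}]
If $\cF$ is a fibre of $2^{[n]}$, then every nonempty subset of $[n]$ equals $B\setminus A$ for some members $A\subset B$ of $\cF$. Consequently $|\cF|\ge 2^{(n+1)/2}$ for every $n\ge1$.
\end{theorem*}

So for the finitely many $n$ that the exact result leaves open, the conjecture holds up to a factor of $3/2$. The same argument works in every finite distributive lattice, the setting studied by Duffus and Sands~\cite{DS}, and gives the optimal exponent there.

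\begin{theorem*}[restatement of Theorem~\ref{thm:lattice}]
Every fibre of a finite distributive lattice $D$ has more than $\sqrt{2|D|}-\frac12$ members.
\end{theorem*}

\paragraph{Explicit optimal sets of questions.}
The second open question of~\cite{DFGM} asks for an explicit optimal family of size $1.25^{n+o(n)}$ that has efficient indexing and efficient construction of strategies, as the cone does. By the results above, such a family cannot be a fibre. Our second main result constructs one.

\begin{theorem*}[restatement of Theorem~\ref{thm:explicit}]
There is a map $s\mapsto Q_s$ from binary strings to subsets of $[n]$, computable in polynomial time, with the following property. Given any distribution on $[n]$, one can construct in deterministic polynomial time an optimal strategy that only asks questions $Q_s$ with
\[
 |s|\le \log_2 u(n)+o(n)\le n\log_2 1.25+o(n).
\]
\end{theorem*}

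Thus Bob can send each question to Alice in $(0.3219\ldots+o(1))n$ bits, whereas indexing any fibre takes at least $n/2$ bits. The construction attains the optimal exponent for every $n$, although the algorithms never compute $u(n)$.

\paragraph{Related work.}
Filmus and Mehalel~\cite{FM} express the exponential growth rate of $u(n)$, for all $n$, as the value of an optimization problem. Their upper bound is probabilistic, as is that of~\cite{DFGM}.

Maximal antichains that split into an upper part and a lower part were studied by Ahlswede, Erd\H{o}s and Graham~\cite{AEG}, and were applied to fibres in~\cite{DS}. The antichains that we construct have this form.

Our difference theorem brings fibres close to \emph{2-generators}, families in which every set is a disjoint union of at most two members. Ellis and Sudakov~\cite{ES} determined the smallest 2-generators for large $n$, confirming a conjecture of Frein, L\'ev\^eque and Seb\H{o}~\cite{FLS} in that case. Applying their theorem to a fibre together with the complements of its members loses a factor of two, so we give a separate proof. Its outline is theirs: sort the coordinates by frequency, obtain the approximate structure, and then remove the exceptions.

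Our explicit construction solves a problem on short blocks by exhaustive search and concatenates the solutions. This is a standard method of derandomization, used for example in~\cite{NSS,Dantsin}.

\section{Preliminaries}

\paragraph{Notation.}
Logarithms are in base $2$, and $\overline{A}=[n]\setminus A$. The binary entropy function $h$ is concave and satisfies
\begin{equation}\label{eq:entropy}
 m\,h(j/m)-\log(m+1)\le\log\binom mj\le m\,h(j/m),\qquad |h(p)-h(q)|\le h(|p-q|).
\end{equation}

\paragraph{Antichains and fibres.}
An antichain in a finite poset is \emph{maximal} if every element of the poset is comparable with one of its members. A \emph{fibre} is a subset of the poset that meets every maximal antichain. A \emph{downset} is a subset that is closed downwards. We order $2^{[n]}$ by inclusion. Every cone is a fibre, by the definition of maximality. Replacing each member of a fibre of $2^{[n]}$ by its complement gives another fibre.

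\paragraph{Dyadic distributions.}
A distribution is \emph{dyadic} if each of its nonzero probabilities is a power of $2$, and \emph{non-constant} if its support has at least two elements. A set $A$ \emph{splits} $\mu$ if $\mu(A)=1/2$. The following three facts are from~\cite{DFGM}. They are needed only in Section~\ref{sec:explicit}.

\begin{fact}\label{fact:groups}
A non-increasing list of powers of $2$, each at most $2^{-d}$, whose sum is a multiple of $2^{-d}$, can be cut into consecutive groups of sum $2^{-d}$.
\end{fact}

\begin{fact}\label{fact:density}
For every non-constant dyadic distribution $\mu$ on $[n]$ there is a $k$ such that at least $\binom nk/u(n)$ sets of size $k$ split $\mu$.
\end{fact}

\begin{fact}\label{fact:size}
$u(n)\le 1.25^n\cdot 2^{O(\log^2 n)}$.
\end{fact}

Fact~\ref{fact:density} is the inequality $u^{\mathrm{Opt}}(n,0)\ge1/\rho_{\min}(n)$ of that paper. Fact~\ref{fact:size} is its upper bound on $u^{\mathrm{Opt}}(n,0)$, with the error term from its lower bound on $\rho_{\min}(n)$.

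\paragraph{A colouring lemma.}
Our lower bounds rest on the following elementary observation.

\begin{lemma}\label{lem:colour}
If the elements of a finite poset are coloured red and blue, then there is a downset $\cD$ such that every maximal element of $\cD$ is red and every minimal element of the complement of $\cD$ is blue.
\end{lemma}
\begin{proof}
Choose a downset that maximizes the number of its red elements minus the number of its blue elements. Removing a blue maximal element, or adding a red minimal element of the complement, would give a downset with a larger value.
\end{proof}

\section{Differences in a fibre}\label{sec:difference}

In the cone $\cone{S}$, every set $Z$ is the difference of two comparable members, namely $S\setminus Z$ and $S\cup Z$. The main result of this section is that every fibre has this property.

\begin{theorem}\label{thm:difference}
Let $\cF$ be a fibre of $2^{[n]}$. For every nonempty $Z\subseteq[n]$ there is a set $A\subseteq\overline Z$ such that both $A$ and $A\cup Z$ belong to $\cF$.
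\end{theorem}

\begin{corollary}\label{cor:all-n}
For every $n\ge1$, every fibre of $2^{[n]}$ has at least $2^{(n+1)/2}>\frac23c(n)$ members.
\end{corollary}

\subsection{Boolean lattices}

Consider a monotone Boolean function that ignores the coordinates in $Z$. Its minimal true points avoid $Z$, its maximal false points contain $Z$, and together they form a maximal antichain. If the theorem fails for $Z$, then Lemma~\ref{lem:colour} supplies such a function for which none of these points lies in $\cF$.

\begin{proof}[Proof of Theorem~\ref{thm:difference}]
Suppose that there is no such $A$. Colour a set $A\subseteq\overline Z$ red if $A\cup Z\notin\cF$, and blue otherwise. By assumption, no blue set belongs to $\cF$. Let $\cD\subseteq2^{\overline Z}$ be the downset given by Lemma~\ref{lem:colour}, and let
\[
 \cM=\{A\cup Z: A\text{ is maximal in }\cD\}\ \cup\ \{B: B\text{ is minimal in }2^{\overline Z}\setminus\cD\}.
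\]
The sets $A$ here are red and the sets $B$ are blue, so $\cM$ is disjoint from $\cF$.

Each of the two parts of $\cM$ is an antichain. We cannot have $A\cup Z\subseteq B$, since $Z$ is nonempty and disjoint from $B$. We cannot have $B\subseteq A\cup Z$, since then $B\subseteq A$ and so $B\in\cD$. Thus $\cM$ is an antichain.

Let $C\subseteq[n]$. If $C\setminus Z\in\cD$, then $C$ is contained in a member of the first part of $\cM$. Otherwise, $C$ contains a member of the second part. So $\cM$ is a maximal antichain that avoids $\cF$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all-n}]
Let $m=|\cF|$. Different sets $Z$ give different pairs of members of $\cF$, so $\binom m2\ge2^n-1$. In particular $m\ge2$, and $m^2\ge2^{n+1}+m-2\ge2^{n+1}$.
\end{proof}

\subsection{Distributive lattices}

\begin{theorem}\label{thm:lattice}
If $\cF$ is a fibre of a finite distributive lattice $D$, then $\binom{|\cF|+1}2\ge|D|$. In particular, $|\cF|>\sqrt{2|D|}-\frac12$.
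\end{theorem}
\begin{proof}
By Birkhoff's representation theorem, we may take $D$ to be the lattice of downsets of a finite poset $P$. Downsets correspond to their sets of maximal elements, so $P$ has exactly $|D|$ antichains.

Fix an antichain $Y$ of $P$. It will play the role of $\overline Z$. For $C\subseteq Y$, define two members of $D$:
\[
 C^-=\{p: p\le y\text{ for some }y\in C\},\qquad C^+=\{p: p\ge y\text{ for no }y\in Y\setminus C\}.
\]
Both are monotone in $C$, and $C^-\cap Y=C^+\cap Y=C$. Every $I\in D$ with $I\cap Y=C$ satisfies $C^-\subseteq I\subseteq C^+$.

We claim that $C^-,C^+\in\cF$ for some $C\subseteq Y$. Suppose not. Colour $C$ red if $C^+\notin\cF$ and blue otherwise, and let $\cD\subseteq2^Y$ be given by Lemma~\ref{lem:colour}. The families
\[
 \cM^+=\{C^+: C\text{ is maximal in }\cD\},\qquad \cM^-=\{C^-: C\text{ is minimal in }2^Y\setminus\cD\}
\]
are disjoint from $\cF$. Intersecting with $Y$ shows that each is an antichain, and that no member of $\cM^-$ is contained in a member of $\cM^+$. Every $I\in D$ lies below a member of $\cM^+$ or above a member of $\cM^-$, according to whether $I\cap Y\in\cD$.

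Delete from $\cM^+$ the sets that lie below a member of $\cM^-$. What remains of $\cM^+\cup\cM^-$ is an antichain. It is maximal, because anything below a deleted set is also below a member of $\cM^-$. This contradicts the assumption that $\cF$ is a fibre, and proves the claim.

The pair $C^-\subseteq C^+$ determines $Y$, since $C$ is the set of maximal elements of $C^-$ and $Y\setminus C$ is the set of minimal elements of $P\setminus C^+$. Hence there are at least $|D|$ pairs $I\subseteq J$ of members of $\cF$. There are at most $\binom{|\cF|+1}2$ such pairs.
\end{proof}

Cones in Boolean lattices show that the bound is tight up to a constant factor. It fails for modular lattices, since the lattice that consists of a bottom, a top and $k$ pairwise incomparable elements has a fibre of size $3$.

\section{The smallest fibres are cones}\label{sec:exact}

Corollary~\ref{cor:all-n} loses a constant factor because it allows every pair of members of the fibre to supply a new difference. In this section we recover this factor.

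\begin{theorem}\label{thm:exact}
There is an $n_0$ such that for $n\ge n_0$, every fibre $\cF$ of $2^{[n]}$ with $|\cF|\le c(n)$ is a cone $\cone{S}$ with $|S|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.
\end{theorem}

Throughout the section $k=\lfloor n/2\rfloor$. A partition $[n]=S\cup T$ is \emph{balanced} if $|S|,|T|\ge k$. Asymptotic notation refers to a sequence of instances in which $n\to\infty$.

\paragraph{Section organization.}
Section~\ref{sec:unions} cuts a small fibre into two families whose disjoint unions cover almost all sets. Section~\ref{sec:approx} shows that two such families are close to a pair of complementary subcubes, so that the fibre is close to a cone. Section~\ref{sec:local} shows that a small fibre which is close to a cone is that cone.

\subsection{Reduction to disjoint unions}\label{sec:unions}

Say that $\cA,\cB\subseteq2^{[n]}$ \emph{almost generate} if all but $o(2^n)$ subsets of $[n]$ have the form $A\cup B$ with $A\in\cA$, $B\in\cB$ and $A\cap B=\emptyset$.

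\begin{lemma}\label{lem:split}
If $\cF$ is a fibre with $|\cF|\le c(n)$, then the families
\[
 \cA=\{A\in\cF:|A|\le n/2\},\qquad \cB=\{\overline C: C\in\cF,\ |C|>n/2\}
\]
almost generate, and $|\cA|+|\cB|=|\cF|$.
\end{lemma}
\begin{proof}
All but $o(2^n)$ sets $Z$ have size at least $0.45n$. For each of them, Theorem~\ref{thm:difference} gives members $A\subset C$ of $\cF$ with $C\setminus A=Z$, so that $\overline Z$ is the disjoint union of $A$ and $\overline C$. If $|C|\le n/2$ then $|A|\le0.05n$, and if $|A|>n/2$ then $|\overline C|\le0.05n$. The number of pairs of these two kinds is at most $2|\cF|\cdot2^{h(0.05)n}$, which is $o(2^n)$ because $h(0.05)<0.3$. For all other pairs, $A\in\cA$ and $\overline C\in\cB$.
\end{proof}

\subsection{Approximate structure}\label{sec:approx}

\begin{lemma}\label{lem:stability}
Suppose that $\cA,\cB$ almost generate and $|\cA|+|\cB|\le c(n)$. Then, along a subsequence, there are balanced partitions $[n]=S\cup T$ such that
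\[
 |\cA\setminus2^S|+|\cB\setminus2^T|=o(2^{n/2}).
\]
\end{lemma}
\begin{proof}
We may assume that the parity of $n$ is fixed. For each set that is a disjoint union of a member of $\cA$ and a member of $\cB$, choose one such pair $(A,B)$ and call it an \emph{edge}. There are $(1-o(1))2^n$ edges, and their unions are distinct. The other pairs in $\cA\times\cB$ are \emph{non-edges}. They include all intersecting pairs.

The sum $|\cA|+|\cB|$ is at most $2\cdot2^k$ for even $n$, and at most $3\cdot2^k$ for odd $n$. The product $|\cA||\cB|$ is at least the number of edges. In both cases it follows that
\begin{equation}\label{eq:sizes}
 |\cA||\cB|\le\tfrac98\cdot2^n,\qquad \min(|\cA|,|\cB|)\ge(1-o(1))2^k.
\end{equation}
In particular, there are at most $(\frac19+o(1))|\cA||\cB|$ non-edges.

\medskip\noindent\emph{The partition.}
Let $x_i$ and $y_i$ be the fractions of the members of $\cA$ and of $\cB$ that contain $i$. There are $(\frac12-o(1))2^n$ edges whose union contains $i$, and in each of them exactly one of the two sets contains $i$. By~\eqref{eq:sizes},
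\[
 x_i(1-y_i)+y_i(1-x_i)\ge\tfrac49-o(1),\qquad\text{that is,}\qquad(1-2x_i)(1-2y_i)\le\tfrac19+o(1).
\]
Hence $\max(x_i,y_i)\ge\frac13-o(1)$, uniformly in $i$. Define
\[
 S=\{i:x_i\ge y_i\},\qquad T=\overline S,\qquad \cA_1=\cA\setminus2^S,\qquad\cB_1=\cB\setminus2^T.
\]
A member of $\cA_1$ contains some $i\in T$, and so it intersects at least $(\frac13-o(1))|\cB|$ members of $\cB$. The analogous statement holds for $\cB_1$. Therefore
\begin{equation}\label{eq:third}
 \text{in each of }\cA_1\times\cB\text{ and }\cA\times\cB_1,\text{ at least a }\tfrac13-o(1)\text{ fraction of the pairs are non-edges.}
\end{equation}
Comparing with the total number of non-edges gives
\begin{equation}\label{eq:outside}
 |\cA_1|\le(\tfrac13+o(1))|\cA|,\qquad|\cB_1|\le(\tfrac13+o(1))|\cB|.
\end{equation}
So $2^{|S|}\ge|\cA\setminus\cA_1|\ge(\frac23-o(1))2^k$, which forces $|S|\ge k$ for large $n$. In the same way $|T|\ge k$. The partition is thus balanced.

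The statement of the lemma and the properties \eqref{eq:sizes}--\eqref{eq:outside} are symmetric in the two families, so we may assume that $|S|=k$. Passing to a subsequence, we may also assume that the bounded quantities
\[
 \frac{|\cA|}{2^{|S|}},\quad\frac{|\cA_1|}{2^{|S|}},\quad\frac{|\cB|}{2^{|T|}},\quad\frac{|\cB_1|}{2^{|T|}},\quad\frac{\#\{\text{edges in }\cA_1\times\cB_1\}}{2^n}
\]
converge, to $a$, $a_1$, $b$, $b_1$ and $e$ respectively. Counting edges gives $ab\ge1$.

It suffices to show that $a=b=1$. Indeed, in that case there are $o(2^n)$ non-edges, and~\eqref{eq:third} gives $a_1=b_1=0$.

If $n$ is even then $a+b\le2$, and so $a=b=1$. Suppose from now on that $n$ is odd, so that $a+2b\le3$. Then $(3-2b)b\ge ab\ge1$, which implies $b\le1$, and hence $a\ge1$. Put $\delta=1-b\ge0$. We have
\begin{equation}\label{eq:params}
 0\le a-1\le2\delta,\qquad a-1\le a_1\le\frac a3,\qquad a_1\le\frac12.
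\end{equation}
Here $a-1\le a_1$ holds because $|\cA\setminus\cA_1|\le2^{|S|}$, and $a_1\le a/3$ is~\eqref{eq:outside}. Together they give $a_1\le(1+a_1)/3$, which is the last inequality. We now bound $e$ from both sides.

\medskip\noindent\emph{Upper bound on $e$.}
Count the non-edges in the union of $\cA_1\times\cB$ and $\cA\times\cB_1$, using~\eqref{eq:third} and inclusion--exclusion. After dividing by $2^n$ and taking the limit, we get
\[
 ab-1\ \ge\ \frac{a_1b}3+\frac{ab_1}3-(a_1b_1-e)\ \ge\ \frac{(a-1)b}3+e,
\]
where the second step uses $a-1\le a_1\le a/3$. Since $ab-1=(a-1)b-\delta$,
\begin{equation}\label{eq:e-upper}
 e\le\tfrac23(a-1)b-\delta\le\tfrac43\delta-\delta=\frac\delta3.
\end{equation}

\medskip\noindent\emph{Lower bound on $e$.}
Call a set $W\subseteq[n]$ \emph{hard} if $W\cap T\notin\cB$. The fraction of hard sets tends to
\[
 t=1-(b-b_1)=\delta+b_1.
\]
All but $o(2^n)$ hard sets $W$ are unions of edges $(A,B)$. We count them according to the kind of edge.
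\begin{itemize}
\item If $A\subseteq S$ and $B\subseteq T$, then $W\cap T=B$, so $W$ is not hard.
\item If $A\in\cA_1$ and $B\subseteq T$, then $W\cap S=A\cap S$. So each $A$ accounts for at most $(t+o(1))2^{|T|}$ hard sets.
\item If $A\subseteq S$ and $B\in\cB_1$, then $W\cap T=B\cap T$, and $W\cap S$ contains the nonempty set $B\cap S$. So each $B$ accounts for at most $2^{|S|-1}$ sets.
\item The edges in $\cA_1\times\cB_1$ account for at most $(e+o(1))2^n$ sets.
\end{itemize}
Therefore $t\le a_1t+b_1/2+e$. Since $a_1\le1/2$,
\begin{equation}\label{eq:e-lower}
 e\ge\frac{t-b_1}2=\frac\delta2.
\end{equation}

Inequalities \eqref{eq:e-upper} and~\eqref{eq:e-lower} force $\delta=0$. Thus $b=1$, and $a=1$ by~\eqref{eq:params}.
\end{proof}

\subsection{Exact structure}\label{sec:local}

It remains to rule out fibres obtained from a cone by a few exchanges. We show that on average, each set removed from the cone has to be replaced by more than one new set.

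\begin{lemma}\label{lem:local}
Let $n\ge18$, let $[n]=S\cup T$ be balanced, and let $\cF$ be a fibre with $|\cF|\le c(n)$ and $|\cF\setminus\cone S|\le2^k/320$. Then $\cF=\cone S$.
\end{lemma}
\begin{proof}
Call the members of $\cF\setminus\cone S$ \emph{extra}, and the members of $\cone S\setminus\cF$ \emph{missing}. Let $w$ be the number of extra sets. Since $|\cF|\le c(n)=|\cone S|$, there are at least $w$ missing sets. We first show that at most $0.3w$ proper subsets of $S$ are missing.

Let $R\subsetneq S$ be missing. For each $C\subseteq T$, Theorem~\ref{thm:difference} gives members $A\subset B$ of $\cF$ with
\[
 B\setminus A=(S\setminus R)\cup C.
\]
There are three cases.
\begin{enumerate}
\item \emph{$A$ is not extra.} Since $A$ avoids the nonempty set $S\setminus R$, it is not a superset of $S$. Hence $A\subseteq R$, and $A\ne R$ because $R$ is missing. It follows that $B\not\supseteq S$ and $B\cap T=C$. So either $C=\emptyset$ or $B$ is extra. This case occurs for at most $w+1$ sets $C$.
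\item \emph{$A$ is extra and $B$ is not.} Since $A\not\subseteq S$, also $B\not\subseteq S$, and so $B\supseteq S$. Hence $A\cap S=R$, and $C$ is disjoint from the nonempty set $A\cap T$.
\item \emph{Both $A$ and $B$ are extra.}
\end{enumerate}
Call $R$ \emph{rich} if at least four extra sets $A$ satisfy $A\cap S=R$, and \emph{poor} otherwise. There are at most $w/4$ rich sets.

Suppose that $R$ is poor. Choose one element of $A\cap T$ from each extra set $A$ with $A\cap S=R$. At least $2^{|T|-3}$ sets $C$ contain all the chosen elements, and none of them falls under the second case. So the third case occurs for at least
\[
 2^{|T|-3}-w-1\ge2^{k-4}
\]
sets $C$, where we used $w\le2^k/320$ and $2^k\ge512$. The pair $(A,B)$ determines both $R$ and $C$, and there are at most $w^2$ pairs of extra sets. The number of poor sets is therefore at most $w^2/2^{k-4}\le w/20$. Altogether, at most $w/4+w/20=0.3w$ proper subsets of $S$ are missing.

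Taking complements turns $\cF$ into a fibre that satisfies the same assumptions with respect to $\cone T$. So at most $0.3w$ proper supersets of $S$ are missing. Allowing for $S$ itself, we get $w\le0.6w+1$, and hence $w\le2$. But then $0.3w<1$, so the only set that can be missing is $S$.

Suppose that $S$ is missing. Then $w\le1$. The families
\[
 \{S\}\cup\{\{i\}:i\in T\}\qquad\text{and}\qquad\{S\}\cup\{[n]\setminus\{i\}:i\in S\}
\]
are maximal antichains. Each meets $\cone S$ only in $S$, and they have no other member in common. Since $\cF$ meets both, $w\ge2$, a contradiction. Thus no set is missing, and so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that there are counterexamples $\cF$ for arbitrarily large $n$. Apply Lemma~\ref{lem:stability} to the families $\cA,\cB$ of Lemma~\ref{lem:split}. Every member of $\cF$ outside $\cone S$ either belongs to $\cA\setminus2^S$ or is the complement of a member of $\cB\setminus2^T$. Hence $|\cF\setminus\cone S|=o(2^{n/2})$ along a subsequence. For large $n$ in this subsequence, Lemma~\ref{lem:local} gives $\cF=\cone S$, a contradiction.
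\end{proof}

\section{Explicit optimal sets of questions}\label{sec:explicit}

We now return to the ``20 questions'' game. An optimal family that is smaller than the smallest cone has to use more about dyadic distributions than the fact that their splitting sets contain maximal antichains. We use the fact that elements of equal probability are interchangeable. Let $\epsilon(n)=(\log n)^{-1/9}$.

\begin{theorem}\label{thm:explicit}
There are deterministic polynomial time algorithms that do the following for all sufficiently large $n$.
\begin{enumerate}
\item Given $n$ in unary and a binary string $s$, output a set $Q_s\subseteq[n]$.
\item Given a distribution $\pi$ on $[n]$, output an optimal decision tree for $\pi$ in which every question has the form $Q_s$, and is specified by a string $s$ of length at most $\log u(n)+\epsilon(n)n$.
\end{enumerate}
In particular, the family $\{Q_s:|s|\le(\log1.25+2\epsilon(n))n\}$ is optimal and has size at most $1.25^{n+o(n)}$.
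\end{theorem}

The proof works with the following objects. Let $V$ be a finite set, partitioned into \emph{colour classes} $C_1,\ldots,C_K$, and let $k_1,\ldots,k_K$ be integers with $0\le k_c\le|C_c|$. The corresponding \emph{type} is the family
\[
 \{A\subseteq V:|A\cap C_c|=k_c\text{ for all }c\}.
\]
Its \emph{density} is the fraction that it occupies among the sets of the same size:
\[
 \rho=\prod_{c}\binom{|C_c|}{k_c}\bigg/\binom{|V|}{k_1+\cdots+k_K}.
\]
A list of $1/\rho$ random sets of the right size has a constant probability of containing a member of the type. The constructions of~\cite{DFGM,FM} rely on this. Our goal is to describe a member efficiently in about $\log(1/\rho)$ bits, to a decoder that does not know the type.

\paragraph{Section organization.}
Section~\ref{sec:types} reduces splitting a dyadic distribution to finding a member of a dense type with few colours. Section~\ref{sec:describe} shows how to describe such a member, and completes the proof.

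\subsection{Reduction to types}\label{sec:types}

We use the tails of~\cite{DFGM}. A \emph{tail of mass $2^{-d}$} on a set $T$ with $|T|\ge2$ gives its elements the probabilities $2^{-d-1},2^{-d-2},\ldots,2^{-d-|T|+1}$, with the last value used twice. Suppose that $d\ge1$ and that all probabilities outside $T$ are multiples of $2^{-d}$. Then every splitting set contains $T$ or avoids it, because a nonempty proper subset of $T$ has mass strictly between $0$ and $2^{-d}$.

\begin{lemma}\label{lem:to-type}
Let $n$ be large. Given a non-constant dyadic distribution $\mu$ on $[n]$, one can compute in polynomial time a type on $[n]$ with at most $n^{1/3}$ colours and density at least $2^{-\sqrt n}/u(n)$. Any member of this type can be turned, in polynomial time, into a set that splits $\mu$ by adding at most $n^{3/4}$ elements.
\end{lemma}
\begin{proof}
We may assume that $\mu$ has full support. Otherwise, take an element of least positive probability, and spread its mass as a tail over itself and the elements of probability zero. A set that splits the new distribution also splits the old one.

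Let $w=\lceil\log n\rceil$. Among the first $\lceil n^{1/4}\rceil$ numbers $d$ in the sequence $1,1+w,1+2w,\ldots$, choose one for which at most $n^{3/4}$ elements have probability in $[2^{-d-w},2^{-d})$. This is possible because these intervals are disjoint. Call an element \emph{light} if its probability is less than $2^{-d}$. If there are no light elements, put $\nu=\mu$ and $T=\emptyset$.

Otherwise, the total mass of the light elements is a positive multiple of $2^{-d}$. Sort them in non-increasing order of probability, and use Fact~\ref{fact:groups} to cut them into groups $G_1,\ldots,G_g$ of mass $2^{-d}$. The elements of probability less than $2^{-d-w}$ have total mass less than $2^{-d}$, so they all lie in $G_g$. Hence
\[
 |G_1\cup\cdots\cup G_{g-1}|\le n^{3/4}.
\]
Choose a representative from each of $G_1,\ldots,G_{g-1}$, and let $T$ be the set of all other light elements. Note that $|T|\ge|G_g|\ge2$. Let $\nu$ agree with $\mu$ on the elements that are not light, give probability $2^{-d}$ to each representative, and place a tail of mass $2^{-d}$ on $T$. Then $\nu$ is a non-constant dyadic distribution.

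Colour the elements outside $T$ by their probability under $\nu$, and give $T$ a colour of its own. This uses $K\le d+1\le n^{1/3}$ colours. Every set that splits $\nu$ contains $T$ or avoids it, so these sets form a union of at most $(n+1)^K\le2^{\sqrt n}$ types. By Fact~\ref{fact:density}, one of these types has density at least $2^{-\sqrt n}/u(n)$. Complementation preserves both splitting and density, so there is such a type whose members avoid $T$.

We find the densest splitting type that avoids $T$ by dynamic programming. Process the probabilities $2^{-d},\ldots,2^{-1}$ in increasing order. Before processing $2^{-j}$, record the number of elements chosen so far and their total mass in units of $2^{-j}$. The latter has to be an integer if the final mass is to be $1/2$, and both numbers are at most $n$. For each of these $O(n^2)$ states, keep the largest attainable product of binomial coefficients. At the end, compare the densities of the states of mass $1/2$.

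Finally, let $A$ be a member of this type. For each representative in $A$, add the rest of its group. This adds at most $n^{3/4}$ elements, and the resulting set has $\mu$-mass $\nu(A)=1/2$.
\end{proof}

\subsection{Describing a member of a type}\label{sec:describe}

Let $L=\lfloor(\log n)^{1/8}\rfloor$ and $b=L^4$. Cut $[n]$ into consecutive \emph{blocks} of size $b$, the last of which may be shorter. On a single block we can afford exhaustive search.

\begin{lemma}\label{lem:block}
There is a prefix-free code for subsets of a block, constructible in time $b^{O(b)}=n^{o(1)}$, such that every type of density $\rho$ on the block has a member with a codeword of length at most $\log(1/\rho)+O(\log b)$.
\end{lemma}
\begin{proof}
A type is determined by its partition and any one of its members, so there are at most $(2b)^b$ types on the block. Fix integers $j,r\in\{0,\ldots,b\}$, and consider the types of density at least $2^{-r}$ whose members have size $j$. By averaging, for any collection of such types there is a set of size $j$ that belongs to at least a $2^{-r}$ fraction of them. Choosing such sets greedily gives a list of at most $2^rb\ln(2b)+1$ sets that contains a member of each of these types.

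A codeword consists of $j$, $r$ and a position in the corresponding list. For a type of density $\rho$, take $r=\lceil\log(1/\rho)\rceil\le b$.
\end{proof}

A type on $[n]$ may have far more colours than a block has elements, so we cannot afford to get the count of each colour right within each block. Instead we merge the colours of a block into a few cells. The cells are chosen so that a potential function, which measures the errors in the counts so far, grows slowly.

We will also use the fact that a subset of $[n]$ with at most $m$ elements, where $1\le m\le n$, has a self-delimiting description of length $O(m\log(2n/m))$. It is obtained by listing the gaps between consecutive elements.

\begin{lemma}\label{lem:describe}
Let $n$ be large. Given a type on $[n]$ with at most $n^{1/3}$ colours and density $\rho$, one can compute in polynomial time a self-delimiting description of one of its members, of length at most
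\[
 \log\frac1\rho+O\Bigl(\frac{n\log L}L\Bigr).
\]
The member can be recovered in polynomial time from $n$ and the description alone.
\end{lemma}
\begin{proof}
Let the type have classes $C_c$ and counts $k_c$, and let $m=\sum_ck_c$. For $i\in C_c$ put $p_i=k_c/|C_c|$. We construct a set $A$ block by block. At any stage, the \emph{error} of colour $c$ is
\[
 \Delta_c=\sum_i\bigl(\mathbf 1_A(i)-p_i\bigr),
\]
where the sum is over the elements of $C_c$ in the blocks processed so far. Let $\sigma=\lceil\sqrt n\rceil$ and
\[
 \phi(x)=\begin{cases}x^2/(2\sigma)&\text{if }|x|\le\sigma,\\ |x|-\sigma/2&\text{otherwise.}\end{cases}
\]
Then $|\phi'|\le1$, $\phi(x)\ge|x|-\sigma/2$, and $\phi(x+y)\le\phi(x)+\phi'(x)y+y^2/(2\sigma)$ for all $x,y$.

To process a block $B$, put $g_i=\phi'(\Delta_c)$ for $i\in B\cap C_c$. Partition $B$ into $O(L^2)$ \emph{cells} according to the value of the pair $(\lfloor Lp_i\rfloor,\lfloor Lg_i\rfloor)$, and give each cell $P$ the count $j_P=\lfloor\sum_{i\in P}p_i\rfloor$. This defines a type on $B$, say of density $\rho_B$. Let $A\cap B$ be the member of this type provided by Lemma~\ref{lem:block}, and append its codeword to the description.

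\medskip\noindent\emph{The errors are small.}
Within a cell $P$, the numbers $g_i\in[-1,1]$ differ from each other by at most $1/L$, and $|\sum_{i\in P}(\mathbf 1_A(i)-p_i)|\le1$. Hence
\[
 \sum_{i\in P}g_i\bigl(\mathbf 1_A(i)-p_i\bigr)\le1+\frac{|P|}L.
\]
Processing $B$ changes the errors by amounts whose absolute values sum to at most $b$. So it increases $\sum_c\phi(\Delta_c)$ by at most
\[
 \sum_{i\in B}g_i\bigl(\mathbf 1_A(i)-p_i\bigr)+\frac{b^2}{2\sigma}\le O(L^2)+\frac bL+\frac{b^2}{2\sigma}=O\Bigl(\frac bL\Bigr).
\]
After the last block we have $\Delta_c=|A\cap C_c|-k_c$, and
\begin{equation}\label{eq:errors}
 \sum_c|\Delta_c|\le\sum_c\phi(\Delta_c)+\frac{n^{1/3}\sigma}2=O\Bigl(\frac nL\Bigr).
\end{equation}
Thus $A$ becomes a member of the given type after adding or removing $O(n/L)$ elements. We append the set of these elements to the description, at a cost of $O(n\log L/L)$ bits.

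\medskip\noindent\emph{The description is short.}
The codewords of the blocks have total length at most $\sum_B\log(1/\rho_B)+O(n\log b/b)$, and
\begin{equation}\label{eq:length}
 \sum_B\log\frac1{\rho_B}=\sum_B\log\binom{|B|}{|A\cap B|}-\sum_P\log\binom{|P|}{j_P},
\end{equation}
where $P$ ranges over the cells of all blocks.

The first sum on the right is at most $\log\binom n{|A|}$. By~\eqref{eq:errors} we have $\bigl||A|-m\bigr|=O(n/L)$, so by~\eqref{eq:entropy} this sum is at most $\log\binom nm+O(n\log L/L)$.

For the second sum, let $\bar p_P$ be the average of $p_i$ over $P$. It differs from $j_P/|P|$ by less than $1/|P|$. By~\eqref{eq:entropy} and the concavity of $h$,
\[
 \log\binom{|P|}{j_P}\ge|P|\,h(\bar p_P)-O(\log b)\ge\sum_{i\in P}h(p_i)-O(\log b).
\]
There are $O(L^2n/b)=O(n/L^2)$ cells in all, and
\[
 \sum_{i=1}^nh(p_i)=\sum_c|C_c|\,h\Bigl(\frac{k_c}{|C_c|}\Bigr)\ge\sum_c\log\binom{|C_c|}{k_c}.
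\]
So the right-hand side of~\eqref{eq:length} is at most $\log(1/\rho)+O(n\log L/L)$, as required.

All the numbers $p_i$, $\Delta_c$ and $g_i$ are rationals with $O(\log n)$ bits, so the construction takes polynomial time. The decoder needs only the codes of Lemma~\ref{lem:block}, which depend on nothing but the sizes of the blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
A well-formed string $s$ consists of a description as in Lemma~\ref{lem:describe}, followed by the description of a set of at most $n^{3/4}$ elements. We let $Q_s$ be the union of the two sets. For all other strings, $Q_s=\emptyset$.

Given a non-constant dyadic distribution $\mu$, Lemmas~\ref{lem:to-type} and~\ref{lem:describe} produce in polynomial time a string $s$ such that $Q_s$ splits $\mu$. For large $n$,
\[
 |s|\le\log u(n)+\sqrt n+O\Bigl(\frac{n\log L}L\Bigr)+O(n^{3/4}\log n)\le\log u(n)+\epsilon(n)n.
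\]

Now let $\pi$ be any distribution. Compute a Huffman code for it, with codeword lengths $\ell(x)$, and let $\mu(x)=2^{-\ell(x)}$ on the support of $\pi$. As in~\cite{DFGM}, ask a question that splits $\mu$, condition $\mu$ on the answer, and repeat until one element remains. Each answer doubles the probabilities of the surviving elements. So the distribution stays dyadic, and $x$ is identified after exactly $\ell(x)$ questions. The resulting tree is therefore optimal for $\pi$. It has at most $n-1$ internal nodes, so it is built in polynomial time.

The last statement of the theorem follows from Fact~\ref{fact:size}.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Theorem~\ref{thm:exact} assumes that $n$ is large. Does every fibre of $2^{[n]}$ have at least $c(n)$ members for the remaining values of $n$ as well?
\item The best constant in Theorem~\ref{thm:lattice} lies between $\sqrt2$ and $2$. Does every fibre of a finite distributive lattice $D$ have at least $2\sqrt{|D|}-1$ members? Boolean lattices of even dimension would attain this bound.
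\item The term $\epsilon(n)$ in Theorem~\ref{thm:explicit} tends to zero very slowly. Is there an optimal family of size $u(n)\cdot n^{O(1)}$ with polynomial time algorithms for indexing and for constructing strategies?
\end{enumerate}

\end{document}
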